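\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\K}{\mathcal{K}}
\newcommand{\KQ}{{}_{\varepsilon}\mathcal{KQ}}
\newcommand{\LL}{{}_{\varepsilon}\mathcal{L}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\et}{\mathrm{\acute{e}t}}

\begin{document}

\title{\textbf{Witt groups and the hermitian B\"okstedt square\\ for totally real $2$-regular number fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
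\maketitle

\begin{abstract}
Berrick, Karoubi and {\O}stv{\ae}r expressed the $2$-completed hermitian $K$-theory of the $2$-integers in a totally real $2$-regular number field as a homotopy pullback, built from a finite field and the real and complex numbers. We give a short proof of their theorem. The corresponding square of Witt groups is cartesian by the Hasse--Minkowski theorem and the snake lemma. The homotopy orbit sequence then carries the result over from algebraic $K$-theory. This step treats the orthogonal and symplectic cases together, computes no hermitian $K$-group, and uses neither the homotopy fixed point theorem nor motivic homotopy theory.
\end{abstract}

\section{Introduction and statement of results}

Let $F$ be a totally real number field with real embeddings $\sigma_1,\dots,\sigma_r$, and put $R_F=\mathcal{O}_F[1/2]$. The field is called \emph{$2$-regular} if the $2$-Sylow subgroup of $K_2(\mathcal{O}_F)$ has order $2^r$. Let $2^a$ be the number of $2$-primary roots of unity in $F(\sqrt{-1})$, so that $a\geq2$. Fix a nonzero prime $\q$ of $R_F$ whose residue field $\Fq$ satisfies
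\begin{equation}\label{q}
q\not\equiv\pm1 \pmod{2^{a+1}}.
\end{equation}
Every residue field allowed in \cite[\S1]{BKO} has this property. We do not require $q$ to be prime.

Let $\Rh$ be the completion of $R_F$ at $\q$; in the setting of \cite{BKO} it is $\Z_q$. Since $\C$ is algebraically closed and has the transcendence degree of the continuum, each $\sigma_j$ extends to an embedding $\Rh\to\C$. Any choice of such extensions gives a commuting square of rings
\begin{equation}\label{rings}
\begin{array}{ccc}
R_F&\rightarrow&\R^r\\
\downarrow&&\downarrow\\
\Rh&\rightarrow&\C^r.
\end{array}
\end{equation}

We write $\K$ for connective algebraic $K$-theory and $\KQ$ for hermitian $K$-theory, which is orthogonal for $\varepsilon=1$ and symplectic for $\varepsilon=-1$. A superscript $c$ denotes the connective cover, and a subscript $\#$ denotes $2$-adic completion. All involutions on rings are trivial, and rings are discrete unless the superscript ``top'' appears.

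For $2$-regular $F$, the functor $\K_\#$ takes (\ref{rings}) to a homotopy cartesian square. This square originates with B\"okstedt \cite{Bok} for $F=\mathbb{Q}$. The general result is due to Hodgkin--{\O}stv{\ae}r \cite{HO} and Mitchell \cite{Mitchell}, and it depends on Voevodsky's proof of the Milnor conjecture. Appendix A gives a proof valid for all the choices made above.

The hermitian B\"okstedt square is obtained from (\ref{rings}) in the same way \cite[\S3]{BKO}. One applies $\KQ(-)^c_\#$, replaces $\Rh$ by $\Fq$ using rigidity, and maps to the topological theories of $\R$ and $\C$:
\begin{equation}\label{herm}
\begin{array}{ccc}
\KQ(R_F)^c_\#&\rightarrow&\bigvee^r\KQ^{\tp}(\R)^c_\#\\
\downarrow&&\downarrow\\
\KQ(\Fq)^c_\#&\rightarrow&\bigvee^r\KQ^{\tp}(\C)^c_\#.
\end{array}
\end{equation}
The components of the lower map are the Brauer lifts determined by the embeddings $\Rh\to\C$. Our aim is to reprove the following result \cite[Theorem 1.1]{BKO}, from which that paper derives its tables of hermitian $K$-groups.

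\begin{theorem}[Berrick--Karoubi--{\O}stv{\ae}r]\label{main}
Let $F$ be totally real and $2$-regular, let $q$ satisfy (\ref{q}), and let $\varepsilon=\pm1$. Then (\ref{herm}) is homotopy cartesian.
\end{theorem}

We deduce this from a statement that involves no completion. For a functor $\mathcal{E}$ from rings to spectra, let $T(\mathcal{E})$ be the total homotopy fiber of $\mathcal{E}$ applied to (\ref{rings}). It is contractible exactly when that square of spectra is homotopy cartesian.

\begin{theorem}\label{integral}
Under the same hypotheses, $T(\KQ^c)\simeq T(\K)_{hC_2}$, where the group $C_2$ of order two acts through the $\varepsilon$-duality.
\end{theorem}

We know of three earlier proofs of Theorem \ref{main}. Each of them, like ours, uses or reproves the result for algebraic $K$-theory.
\begin{enumerate}
\item The proof in \cite{BKO}, modeled on the case $F=\mathbb{Q}$ in \cite{BK}, is an induction on the degree. To start it, the two sides are computed and compared in six cases ($\varepsilon=\pm1$, degrees $-1,0,1$). The proof uses coWitt groups, Karoubi's twelve-term sequence, spinor norms, the Bass--Milnor--Serre theorem and finite generation.
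\item The homotopy fixed point theorem of Berrick, Karoubi, Schlichting and {\O}stv{\ae}r \cite[Theorem 2.2]{BKSO} implies Theorem \ref{main} quickly, but is itself a much deeper result. Its proof combines the homotopy orbit sequence (\ref{orbit}) below with descent arguments and with the equivariant motivic homotopy theory of \cite{HKO}.
\item Bachmann and {\O}stv{\ae}r \cite{BO} obtain such a square for every cellular motivic spectrum. This more general theorem uses nilpotent completions, the Hopkins--Morel isomorphism and real \'etale cohomology. To apply it one also needs the cellularity of hermitian $K$-theory.
\end{enumerate}
Our proof keeps the homotopy orbit sequence from the second approach. It replaces the other ingredients by the classical arguments on quadratic forms in \S\ref{prelim}. No result of \cite{BKO} is used.

The idea that $K$-theory and Witt groups together control hermitian $K$-theory is Karoubi's \cite{K80,K84}. We use it in the form given by Schlichting \cite{Sch}, as was done for rigidity in \cite[\S3]{BKSO}. The Witt groups that occur are also known. See \cite[IV \S3]{MH} and \cite{Cz} for their structure, \cite[\S2]{BKO} for a comparison of coWitt groups through the discriminant, and \cite{BO} for the $2$-completed square in Witt theory. What we contribute is the observation that one diagram over the field $F$ yields everything needed about Witt groups, integrally and for both signs.

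\section{Preliminaries}\label{prelim}

From now on $F$ is $2$-regular and $R=R_F$. We abbreviate $A^\times/(A^\times)^2$ to $A^\times/2$. The letter $\p$ runs over the nonzero primes of $R$, with completions $F_\p$ and residue fields $k_\p$.

By \cite[Proposition 2.2]{RO}, $2$-regularity means that $F$ has a single dyadic prime $\dd$ and that the narrow Picard group $\Pic_+(R)$ has odd order. The exact sequence
\[
R^\times\longrightarrow\{\pm1\}^r\longrightarrow\Pic_+(R)\longrightarrow\Pic(R)\longrightarrow0
\]
then shows that $\Pic(R)$ has odd order and that every pattern of signs is attained by a unit of $R$.

\begin{lemma}\label{units}
The map $R^\times/2\to\Rh^\times/2\oplus(\R^\times/2)^r$ is an isomorphism.
\end{lemma}

\noindent\textbf{Proof.} Both groups have order $2^{r+1}$, by Dirichlet's unit theorem and the isomorphism $\Rh^\times/2\cong\Fq^\times/2$. As all signs are attained, it suffices to find a totally positive unit that is not a square in $\Fq$.

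Let $\xi$ be a primitive $2^{a+1}$-th root of unity. Then $\zeta=\xi^2$ lies in $F(\sqrt{-1})$, and
\[
u=2+\zeta+\zeta^{-1}=(1+\zeta)(1+\zeta^{-1})=(\xi+\xi^{-1})^2
\]
is a totally positive element of $\mathcal{O}_F$. It is a unit of $R$ because $1+\zeta^{\pm1}$ divides $2$. Extend $R\to\Fq$ to a homomorphism $R[\xi]\to\overline{\mathbb{F}}_q$. The image $x$ of $\xi$ still has order $2^{a+1}$. Now $u$ is a square in $\Fq$ if and only if $x^q+x^{-q}=x+x^{-1}$, that is, $x^q=x^{\pm1}$. This is excluded by (\ref{q}).\hfill$\Box$\medskip

Let $W(A)$ be the Witt ring of $A$, and $I(A)$ the ideal of forms of even rank. We recall some standard facts \cite[Chapters II, V, VI]{Lam}.
\begin{itemize}
\item For a field $E$ of characteristic $\neq2$, the signed discriminant gives an isomorphism $I(E)/I^2(E)\cong E^\times/2$. Also $W(\Rh)\cong W(\Fq)$, and the discriminant gives $I(\Rh)\cong\Rh^\times/2$.
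\item For a real or finite place $v$, the group $I^2(F_v)$ is generated by the norm form of the quaternion division algebra over $F_v$. For finite $v$ this group has order $2$, and the Clifford invariant embeds it in $\Br(F_v)$.
\item The second residue map $\partial_\p\colon W(F_\p)\to W(k_\p)$ carries $I^2(F_\p)$ isomorphically onto $I(k_\p)$.
\end{itemize}

\begin{lemma}\label{I2}
The real embeddings and the residue maps give an isomorphism
\[
I^2(F)\overset{\cong}{\longrightarrow}I^2(\R)^r\oplus\bigoplus_\p I(k_\p).
\]
\end{lemma}

\noindent\textbf{Proof.} By the facts above, the target is $\bigoplus_{v\neq\dd}I^2(F_v)$. Suppose that $x\in I^2(F)$ vanishes at every place other than $\dd$. By Hilbert reciprocity its Clifford invariant is trivial at $\dd$ as well. So $x$ vanishes at all places, and $x=0$ by the Hasse--Minkowski theorem.

For each place $v\neq\dd$ there is a quaternion algebra over $F$ ramified exactly at $v$ and $\dd$. Its norm form maps to a generator of the summand at $v$, and to zero in the other summands. Hence the map is onto. (The three global theorems used here are \cite[71:18, 66:4, 71:19]{OM}.)\hfill$\Box$\medskip

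We also need Balmer's Witt groups $W^i$, which are $4$-periodic in $i$ and satisfy $W^0=W$. Let $A$ be a Dedekind domain or a field, with $1/2\in A$ and with fraction field $E$. By \cite[\S\S8, 10]{BW} we have $W^2(A)=W^3(A)=0$, and the second residues at the nonzero primes of $A$ fit in an exact sequence
\begin{equation}\label{gersten}
0\to W(A)\longrightarrow W(E)\overset{\partial}{\longrightarrow}\bigoplus_{\mathfrak{m}}W(A/\mathfrak{m})\longrightarrow W^1(A)\to0.
\end{equation}
For a field or a discrete valuation ring, $\partial$ is visibly onto, so $W^1=0$.

\begin{proposition}\label{witt}
For each ring in (\ref{rings}), $W^i$ vanishes when $i\not\equiv0\pmod4$. Moreover, (\ref{rings}) induces an exact sequence
\begin{equation}\label{MV}
0\to W(R)\longrightarrow W(\Rh)\oplus W(\R)^r\longrightarrow W(\C)^r\to0.
\end{equation}
\end{proposition}

\noindent\textbf{Proof.} Consider the diagram with exact rows
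\[
\begin{array}{ccccccc}
0\to&I^2(F)&\longrightarrow&I(F)&\overset{\mathrm{disc}}{\longrightarrow}&F^\times/2&\to0\\
&\downarrow{\scriptstyle\partial}&&\downarrow{\scriptstyle\partial}&&\downarrow{\scriptstyle\mathrm{div}}&\\
0\to&\bigoplus_\p I(k_\p)&\longrightarrow&\bigoplus_\p W(k_\p)&\overset{\mathrm{rank}}{\longrightarrow}&\bigoplus_\p\Z/2&\to0.
\end{array}
\]
It commutes, because the rank of $\partial_\p\langle b_1,\dots,b_{2m}\rangle$ counts the entries of odd valuation at $\p$. By Lemma \ref{I2}, the left vertical map is onto, and its kernel $N$ maps isomorphically to $I^2(\R)^r$. Since $\Pic(R)$ has odd order, the right vertical map is onto with kernel $R^\times/2$.

By the snake lemma the middle map is onto. So $W^1(R)=0$ by (\ref{gersten}), which proves the first assertion. The kernel of the middle map is $I(R)$, and the snake lemma also gives the upper row of a map of short exact sequences
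\[
\begin{array}{ccccccc}
0\to&N&\longrightarrow&I(R)&\overset{\mathrm{disc}}{\longrightarrow}&R^\times/2&\to0\\
&\downarrow&&\downarrow&&\downarrow&\\
0\to&I^2(\R)^r&\longrightarrow&I(\Rh)\oplus I(\R)^r&\overset{\mathrm{disc}}{\longrightarrow}&\Rh^\times/2\oplus(\R^\times/2)^r&\to0.
\end{array}
\]
The outer vertical maps are isomorphisms, the right one by Lemma \ref{units}. Hence so is the middle one.

As $I(\C)=0$, this says that the classes of even rank form an exact subcomplex of (\ref{MV}). The quotient complex is
\[
0\to\Z/2\longrightarrow\Z/2\oplus(\Z/2)^r\longrightarrow(\Z/2)^r\to0,
\]
with maps $x\mapsto(x;x,\dots,x)$ and $(y;z_1,\dots,z_r)\mapsto(y-z_j)_j$. It too is exact, and therefore so is (\ref{MV}).\hfill$\Box$

\begin{remark}
For $F=\mathbb{Q}$ and $q=3$, the unit in Lemma \ref{units} is $u=2$. The proposition then recovers $W(\Z[1/2])\cong\Z/4\times_{\Z/2}\Z\cong\Z\oplus\Z/2$.
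\end{remark}

\section{Proof of Theorems \ref{main} and \ref{integral}}

We use the following form of Karoubi's fundamental theorem \cite[Proposition 7.2 and Theorem 7.6]{Sch}. For a commutative ring $A$ containing $1/2$ and an integer $n$, there is a natural homotopy fiber sequence
\[
\K(A)_{hC_2}\longrightarrow GW^{[n]}(A)\longrightarrow L^{[n]}(A),
\]
with natural isomorphisms $\pi_iL^{[n]}(A)\cong W^{n-i}(A)$. Here $C_2$ acts through the $n$-th shifted duality. For $n=1-\varepsilon$, the connective cover of $GW^{[n]}(A)$ is $\KQ(A)^c$; see \cite[\S8 and Appendix A]{Sch}.

Put $\LL=L^{[1-\varepsilon]}$. The first term of the sequence is connective, so the second map is onto on $\pi_0$. We may therefore pass to connective covers and obtain a natural fiber sequence
\begin{equation}\label{orbit}
\K(A)_{hC_2}\longrightarrow\KQ(A)^c\longrightarrow\LL(A)^c.
\end{equation}

\noindent\textbf{Proof of Theorem \ref{integral}.} Apply (\ref{orbit}) to the square (\ref{rings}). Homotopy orbits preserve fiber sequences of spectra, so taking total fibers gives a fiber sequence
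\[
T(\K)_{hC_2}\longrightarrow T(\KQ^c)\longrightarrow T(\LL^c).
\]
By Proposition \ref{witt}, for each $i$ the complex
\[
0\to\pi_i\,\LL(R)^c\longrightarrow\pi_i\,\LL(\Rh)^c\oplus\pi_i\,\LL(\R^r)^c\longrightarrow\pi_i\,\LL(\C^r)^c\to0
\]
is either zero or the exact sequence (\ref{MV}). Hence $T(\LL^c)$ is contractible.\hfill$\Box$\medskip

\noindent\textbf{Proof of Theorem \ref{main}.} The result for algebraic $K$-theory (Theorem \ref{Ksquare}) says that the mod $2$ reduction $T(\K)/2$ is contractible. By Theorem \ref{integral}, so is
\[
T(\KQ^c)/2\simeq(T(\K)/2)_{hC_2}.
\]
Thus $\KQ(-)^c_\#$ takes (\ref{rings}) to a homotopy cartesian square.

That square is equivalent to (\ref{herm}), by the hermitian versions of the theorems of Gabber \cite{Gabber} and Suslin \cite{Suslin}. These state that the maps
\[
\KQ(\Rh)^c\to\KQ(\Fq)^c,\qquad
\KQ(\R)^c\to\KQ^{\tp}(\R)^c,\qquad
\KQ(\C)^c\to\KQ^{\tp}(\C)^c
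\]
become equivalences after $2$-completion. The first is the rigidity equivalence used to define (\ref{herm}); it follows from Gabber's theorem, (\ref{orbit}) and $W(\Rh)\cong W(\Fq)$. The other two are due to Karoubi \cite{K84}.\hfill$\Box$

\appendix

\section{$K$-theory background}

The following is the theorem of \cite{HO} and \cite{Mitchell} quoted in the Introduction. We need it for spectra and for the particular maps in (\ref{rings}), so we include a proof. The method is the comparison of \'etale cohomology due to Dwyer and Friedlander \cite{DF}, and we claim no novelty for it.

\begin{theorem}\label{Ksquare}
Under the hypotheses of Theorem \ref{main}, $T(\K)/2$ is contractible.
\end{theorem}

\noindent\textbf{Proof.} Write $H^n(A)=H^n_{\et}(A;\Z/2)$. We first claim that
\begin{equation}\label{etale}
0\to H^n(R)\longrightarrow H^n(\Rh)\oplus H^n(\R)^r\longrightarrow H^n(\C)^r\to0
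\end{equation}
is exact for all $n$. This is clear for $n=0$. Since $\Pic(R)$ has odd order, Kummer theory identifies $H^1(R)$ with $R^\times/2$, and $H^2(R)$ with the $2$-torsion of $\Br(R)$. So the case $n=1$ is Lemma \ref{units}.

For $n\geq2$ we have $H^n(\Rh)=H^n(\C)=0$, and we need $H^n(R)\cong H^n(\R)^r$. For $n=2$ this follows from class field theory, which gives
\[
\Br(R)=\ker\bigl(\Br(F_\dd)\oplus\Br(\R)^r\to\mathbb{Q}/\Z\bigr)\cong\Br(\R)^r.
\]
For $n\geq3$ it is Tate's theorem, valid for every ring of $2$-integers \cite[I.4.10 and II.2.9]{Milne}. This proves the claim.

Let $\K^{\et}/2$ be the \'etale hypersheaf associated with $\K/2$. By \cite{Gabber,Suslin}, its homotopy sheaves are $\Z/2$ in even nonnegative degrees and zero otherwise. On our four rings it is the homotopy limit of its Postnikov tower, because the mod $2$ cohomological dimension is bounded after the \'etale extension by $\sqrt{-1}$. The layers of this tower are shifts of $R\Gamma_{\et}(-;\Z/2)$, and their total fibers vanish by (\ref{etale}). Hence $T(\K^{\et}/2)$ is contractible.

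We now use the $2$-primary Quillen--Lichtenbaum theorem \cite{RsO}, in the form stated in \cite[Theorem 3.7]{BKSO}. Let $A$ be a noetherian $\Z[1/2]$-algebra of finite dimension whose residue fields have virtual mod $2$ cohomological dimension at most $2$. Then $\K/2(A)\to\K^{\et}/2(A)$ is bijective on $\pi_i$ for $i\geq1$ and injective on $\pi_0$. This applies to all the rings in (\ref{rings}), so for each of them the fiber has homotopy only in negative degrees. Taking total fibers, we see that the same is true of $T(\K)/2$.

It remains to show that $T(\K)/2$ is connective. It is the fiber of $\K/2(R)\to P$, where $P$ is the homotopy pullback of the other three corners. As $K_1(\C;\Z/2)=0$, there is an exact sequence
\[
0\to\pi_0P\longrightarrow\Z/2\oplus(\Z/2)^r\longrightarrow(\Z/2)^r\longrightarrow\pi_{-1}P\to0,
\]
whose middle map is the difference of ranks, and $\pi_iP=0$ for $i<-1$. So $P$ is connective, and $\pi_0P\cong\Z/2$ is generated by the image of the free $R$-module of rank one. Thus $\K/2(R)\to P$ is a map of connective spectra that is onto on $\pi_0$, and its fiber is connective.\hfill$\Box$

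\end{document}
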